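\documentclass[12pt,a4paper]{amsart}

\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\HH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Nakano and dual Nakano positivity]{Nakano and dual Nakano positivity\\ and the Hodge--Riemann cone}
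\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen showed that the determinant of a Nakano positive $k\times k$ matrix of $(1,1)$-forms on $\C^n$ can have a singular Lefschetz map in bidegree $(1,n-k-1)$.
He ruled this out for simultaneously diagonalizable (SD) matrices, and asked whether it can happen for a $2\times2$ matrix on $\C^4$ that is both Nakano positive and dual Nakano positive.
We prove that under these two conditions it happens in no rank and no dimension: the determinant is Hodge--Riemann in every bidegree $(p,q)$ with $\min(p,q)\leqslant1$.
The same holds for all products of Chern forms of such matrices.
The range of bidegrees is optimal, and so is the hypothesis: every matrix that violates Nakano or dual Nakano semipositivity becomes a counterexample when a suitable positive SD matrix of larger size is added to it.
The proof rests on a Hodge index theorem for mixed discriminants of block matrices with positive partial transpose.
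\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $p+q=n-k$.
Multiplication by $\omega^k$ on $H^{p,q}(X,\C)$ is governed by the hard Lefschetz theorem, the Lefschetz decomposition and the Hodge--Riemann relations \cite[Chapter~6]{Voisin}.
Dinh and Nguy\^en showed that in all three statements $\omega^k$ may be replaced by any smooth closed $(k,k)$-form whose value at each point lies in the \emph{Hodge--Riemann cone} for $(p,q)$ \cite[Theorem~1.1]{DN}.

Membership in this cone is a matter of linear algebra.
Write $V^{p,q}$ for the space of constant $(p,q)$-forms on $V=\C^n$.
A real form $\Omega\in V^{k,k}$ has Lefschetz maps
\[
 L_\Omega^{p,q}\colon V^{p,q}\longrightarrow V^{n-q,n-p},
 \qquad\alpha\longmapsto\alpha\wedge\Omega\qquad(p+q=n-k).
\]
It lies in the cone if it can be joined to $\omega^k$ without the relevant Lefschetz maps becoming singular; see Definition~\ref{def:HR}.

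Natural candidates come from curvature.
Let $M=(\alpha_{ab})$ be a Hermitian $k\times k$ matrix of constant $(1,1)$-forms.
Its coefficients define a Hermitian form on $\C^k\otimes\C^n$.
One calls $M$ \emph{Nakano positive} if this form is positive definite, \emph{Griffiths positive} if it is positive on nonzero decomposable tensors, and \emph{dual Nakano positive} if the transpose $M^{\mathsf T}$ is Nakano positive.

\begin{problem}[Dinh--Nguy\^en {\cite[Problem~2.3]{DN}}]\label{prob:DN}
If $M$ is Griffiths positive, does $\det M$ lie in the Hodge--Riemann cone?
\end{problem}

For diagonal $M$ the answer is yes, by Timorin's theorem \cite{Timorin}.
For $n-k\leqslant1$ the problem amounts to the positivity of the top Chern form \cite[Section~6]{Chen}.
This holds for $k\leqslant3$ by results of Griffiths \cite{Griffiths} and Wan \cite{Wan}, and fails for $k\geqslant9$ by recent examples of Du \cite{Du}.

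The range $2\leqslant k\leqslant n-2$ was studied by Chen \cite{Chen0,Chen}.
He calls $M$ \emph{simultaneously diagonalizable} (SD) if, in suitable linear coordinates,
\[
 M=\sum_{j=1}^nS_jV_j,\qquad V_j=\frac{\ii}2dz_j\wedge d\bar z_j,
\]
with Hermitian matrices $S_j$.
For such $M$, each of the three positivity conditions says that all $S_j$ are positive definite, and we then speak of a \emph{positive SD matrix}.
Chen proved the following \cite[Sections~3--5]{Chen}.
\begin{enumerate}
\item[(C1)] For $2\leqslant k\leqslant n-2$ there is a Nakano positive $M$ with $L_{\det M}^{1,n-k-1}$ singular.
\item[(C2)] If $M$ is a positive SD matrix, then $\det M$ is Hodge--Riemann for $(p,q)$ whenever $\min(p,q)\leqslant1$.
\item[(C3)] For $2\leqslant k\leqslant n-4$ there is a positive SD matrix $M$ with $L_{\det M}^{2,n-k-2}$ singular.
\end{enumerate}
There is a wide gap between (C1) and (C2), since the set of SD matrices has empty interior.
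The matrices constructed for (C1) are not dual Nakano positive, and Chen asked whether a counterexample with $(k,n)=(2,4)$ can satisfy both Nakano conditions \cite[Question~6.2]{Chen}.

Our first theorem excludes such a counterexample for all $k$ and $n$.
It also covers products of Chern forms.
We write $c_j(M)$ for the sum of the principal $j\times j$ minors of $M$.

\begin{maintheorem}\label{thm:main}
Let $1\leqslant k\leqslant n$, and let $M$ be a Hermitian $k\times k$ matrix of constant $(1,1)$-forms on $\C^n$ that is both Nakano positive and dual Nakano positive.
Then $\det M$ is Hodge--Riemann for every $(p,q)$ with $p+q=n-k$ and $\min(p,q)\leqslant1$, with respect to any K\"ahler form.

The same conclusion holds for $c_{k_1}(M_1)\wedge\cdots\wedge c_{k_s}(M_s)$, where $k_1+\cdots+k_s=k$ and each $M_i$ is a Nakano positive and dual Nakano positive matrix of size $r_i\geqslant k_i$.
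\end{maintheorem}

In particular, if $n-k\leqslant3$, these forms are Hodge--Riemann in every bidegree.

Our second theorem is a converse.
It shows that the phenomenon in (C1) is caused by every violation of either Nakano condition, however small.

\begin{maintheorem}\label{thm:converse}
Let $M$ be any Hermitian $r\times r$ matrix of constant $(1,1)$-forms on $\C^{n_0}$.
Fix $k\geqslant2r$ and $n\geqslant n_0+k+1$.
Regard $M$ as a $k\times k$ matrix on $\C^n$, by adding zero rows and columns and pulling back under the projection $\C^n\to\C^{n_0}$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is Nakano semipositive and dual Nakano semipositive.
\item[(ii)] $L_{\det(M+S)}^{1,n-k-1}$ is an isomorphism for every positive SD matrix $S$ of size $k$ on $\C^n$.
\end{enumerate}
\end{maintheorem}

Thus any sufficient condition that is preserved by these additions must imply both semipositivity conditions.
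We can also say exactly in which bidegrees each Nakano hypothesis suffices.

\begin{corollary}\label{cor:range}
Let $k\geqslant2$ and $p+q=n-k$.
Consider the statement that $\det M$ is Hodge--Riemann for $(p,q)$ for all $k\times k$ matrices $M$ on $\C^n$ in a given class.
\begin{enumerate}
\item[(a)] For matrices that are both Nakano positive and dual Nakano positive, it holds if and only if $\min(p,q)\leqslant1$.
\item[(b)] For Nakano positive matrices, and likewise for dual Nakano positive matrices, it holds if and only if $\min(p,q)=0$.
\item[(c)] For Griffiths positive matrices, it fails in every bidegree with $p+q\geqslant2$.
\end{enumerate}
Whenever it fails, $L_{\det M}^{p,q}$ is singular for some $M$ in the class.
\end{corollary}

The negative parts of (a) and (b) come from (C3) and (C1), and the positive part of (b) is known from Finski's work \cite{Finski}.

The key to Theorem~\ref{thm:main} is an operator version of the Hodge index theorem.
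Let $A_1,\ldots,A_{k+2}$ be self-adjoint $k\times k$ block matrices, the entries of $A_j$ being operators on a finite-dimensional Hermitian space $U_j$.
Entries of different matrices commute on $U=U_1\otimes\cdots\otimes U_{k+2}$, so any $k$ of the matrices have a mixed discriminant, which is an operator on $U$.
Let $\HH(A_1,\ldots,A_{k+2})$ be the operator on $U^{k+2}$ with zero diagonal whose $(i,j)$ entry is $k!$ times the mixed discriminant of the $A_l$ with $l\ne i,j$.

\begin{maintheorem}\label{thm:index}
Suppose that every $A_j=(A_j^{ab})_{a,b}$ and every partial transpose $(A_j^{ba})_{a,b}$ is positive definite.
Then $\HH(A_1,\ldots,A_{k+2})$ is invertible and has exactly $\dim U$ positive eigenvalues.
\end{maintheorem}

When all $U_j=\C$ this is \cite[Proposition~4.4]{Chen}, which Chen deduces from the Alexandrov--Fenchel inequality of Ross, S\"u\ss, and Wannerer \cite{RSW}.
That argument starts by writing $M$ as a sum of positive semidefinite scalar matrices times K\"ahler forms.
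Under our hypotheses such a decomposition need not exist, already for $(k,n)=(2,4)$, by an example of Horodecki \cite{Horodecki}.
We use instead the Gram factorizations of $A_j$ and of its partial transpose to build a module that behaves like the cohomology of a curve with $k$ holomorphic one-forms.
One factorization supplies $H^{1,0}$ and the other supplies $H^{0,1}$.
Theorem~\ref{thm:index} then follows from Hodge--Riemann relations on the tensor product of these $k+2$ modules.
The Lefschetz pairing of $\det M$ is an antisymmetric part of $\HH$.

The cohomological counterparts of Theorem~\ref{thm:main}, for Chern classes of ample bundles, are due to Ross--Toma \cite{RT}, Lu--Zheng \cite{LZ} and Lin \cite{Lin}; see also Li--Zheng \cite{LiZ}.
By (C1), they do not carry over to forms without a further hypothesis.
The theorem of Ross--Toma covers all Schur classes, whereas Theorem~\ref{thm:main} does not extend to all Schur forms (Proposition~\ref{prop:segre}).

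Section~\ref{sec:prelim} fixes notation and collects three elementary lemmas.
We prove Theorem~\ref{thm:index} in Section~\ref{sec:modules} and Theorem~\ref{thm:main} in Section~\ref{sec:lefschetz}.
Section~\ref{sec:counter} contains the counterexamples needed for Theorem~\ref{thm:converse} and Corollary~\ref{cor:range}, and Section~\ref{sec:open} lists what is left undecided.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lefschetz and Hodge--Riemann forms}

Fix a K\"ahler form on $V=\C^n$, that is, a positive definite $\omega\in V^{1,1}$.

\begin{definition}[{\cite[Definition~2.1]{DN}}]\label{def:HR}
Let $p+q=n-k$.
A real form $\Omega\in V^{k,k}$ is \emph{Lefschetz for $(p,q)$} if $L_\Omega^{p,q}$ is bijective.
It is \emph{Hodge--Riemann for $(p,q)$} if it can be joined to $\omega^k$ by a continuous path of real forms $\Omega_t$ such that $\Omega_t\wedge\omega^{2j}$ is Lefschetz for $(p-j,q-j)$, for all $t$ and all $0\leqslant j\leqslant\min(p,q)$.
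\end{definition}

A real form is Lefschetz for $(p,q)$ exactly when the pairing $\alpha\wedge\overline{\alpha'}\wedge\Omega$ on $V^{p,q}$ is nondegenerate.
By conjugation, this condition is symmetric in $p$ and $q$.

We put $[n]=\{1,\ldots,n\}$ and
\[
 E_{\mu\nu}=\frac{\ii}2dz_\mu\wedge d\bar z_\nu,\qquad
 V_j=E_{jj},\qquad\omega_0=V_1+\cdots+V_n.
\]
Vector spaces are finite-dimensional, Hermitian forms are linear in the first variable, and $I$ denotes an identity matrix or operator.

\subsection{Positivity and block matrices}

Let $U$ be a Hermitian space.
A \emph{block matrix of size $r$ over $U$} is a self-adjoint operator $A=(A^{ab})_{a,b=1}^r$ on $U^r=\C^r\otimes U$.
Its partial transpose is $A^\Gamma=(A^{ba})_{a,b=1}^r$.
As in quantum information theory, we call $A$ \emph{PPT} if $A\geqslant0$ and $A^\Gamma\geqslant0$, and \emph{strictly PPT} if both are positive definite.
When $U=\C$ we call $A$ \emph{scalar}.
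Every positive semidefinite scalar matrix is PPT.

A Hermitian $r\times r$ matrix $M=(\alpha_{ab})$ of $(1,1)$-forms has a \emph{coefficient matrix} $A$, the block matrix over $\C^n$ defined by
\[
 \alpha_{ab}=\sum_{\mu,\nu=1}^n(A^{ab})_{\mu\nu}E_{\mu\nu}.
\]
The coefficient matrix of $M^{\mathsf T}$ is $A^\Gamma$.
So $M$ is Nakano positive if $A>0$ and dual Nakano positive if $A^\Gamma>0$, and the semipositive notions are defined with $\geqslant$.
The hypothesis of Theorem~\ref{thm:main} says that $A$ is strictly PPT.
This is a convex condition, satisfied by $\omega I$ and by all positive SD matrices.
Note also that $\det M^{\mathsf T}=\det M$.

\subsection{Mixed discriminants of block matrices}

Let $A_1,\ldots,A_r$ be block matrices of size $r$ over $U_1,\ldots,U_r$.
Let the entries of $A_l$ act on the factor $U_l$ of any tensor product that contains these spaces as distinct factors, and define
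\begin{equation}\label{eq:d}
 d(A_1,\ldots,A_r)=\sum_{\sigma,\tau\in\Sym_r}\sgn(\sigma\tau)
 \prod_{l=1}^rA_l^{\sigma(l)\tau(l)}.
\end{equation}
This operator is self-adjoint, linear in each $A_l$, and independent of the order in which the pairs $(U_l,A_l)$ are listed.
For scalar matrices it is $r!$ times the usual mixed discriminant.
In particular,
\begin{equation}\label{eq:rankone}
 d(v_1v_1^*,\ldots,v_rv_r^*)=|\det(v_1,\ldots,v_r)|^2\qquad(v_l\in\C^r).
\end{equation}

To treat Chern forms together with determinants, we freeze some of the arguments.
Let $1\leqslant k\leqslant r$, and let $B=(B_1,\ldots,B_{r-k})$ be a list of positive semidefinite scalar matrices of size $r$.
Put
\[
 d_B(A_1,\ldots,A_k)=d(A_1,\ldots,A_k,B_1,\ldots,B_{r-k}).
\]
We call $B$ \emph{admissible} if the number $\delta_B=d_B(I,\ldots,I)$ is positive.
The empty list is admissible, and it is the only one needed for determinants.

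\begin{lemma}\label{lem:positive}
If $B$ is admissible and $A_1,\ldots,A_k>0$, then $d_B(A_1,\ldots,A_k)>0$.
\end{lemma}

\begin{proof}
Let $e=\sum_\sigma\sgn(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(r)}\in(\C^r)^{\otimes r}$.
After reordering tensor factors,
\[
 \langle d(A_1,\ldots,A_r)u,u\rangle
 =\langle(A_1\otimes\cdots\otimes A_r)(e\otimes u),e\otimes u\rangle .
\]
Hence $d\geqslant0$ whenever all its arguments are positive semidefinite.
If $A_l\geqslant\varepsilon I$ for all $l\leqslant k$, multilinearity gives $d_B(A_1,\ldots,A_k)\geqslant\varepsilon^k\delta_BI$.
\end{proof}

Now let $M$ be of size $r$, with coefficient matrix $A$.
Its entries commute, so \eqref{eq:d} also defines a real $(k,k)$-form $\Omega_B(M)=d_B(M,\ldots,M)$.
Expanding the entries, we get
\begin{equation}\label{eq:Omega}
 \Omega_B(M)=\sum_{\mu,\nu\in[n]^k}\Delta_{\mu\nu}\,
 E_{\mu_1\nu_1}\wedge\cdots\wedge E_{\mu_k\nu_k},
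\end{equation}
where $\Delta$ is the operator $d_B(A,\ldots,A)$ on $(\C^n)^{\otimes k}$.
If $r=k$, then $\Omega_B(M)=k!\det M$.

More generally, let $M=\diag(M_1,\ldots,M_s)$ with $M_i$ of size $r_i$, and let $\Pi_i$ be the projection onto the $i$th block.
Let $B$ consist of $r_i-k_i$ copies of $\Pi_i$ for each $i$.
Comparing the coefficients of $\prod_it_i^{r_i-k_i}$ in $\det(M+\sum_it_i\Pi_i)=\prod_i\det(M_i+t_iI)$ gives
\begin{equation}\label{eq:chern}
 \Omega_B(M)=k!\prod_{i=1}^s(r_i-k_i)!\;\;
 c_{k_1}(M_1)\wedge\cdots\wedge c_{k_s}(M_s).
\end{equation}
The same computation with $I$ in place of $M$ shows that this list is admissible.

\subsection{Bordered matrices and extension of kernels}

\begin{lemma}\label{lem:border}
Let $C\colon U\to U'$ be an injective map of Hermitian spaces, and let $D$ be self-adjoint on $U'$.
The Hermitian form of
\[
 \begin{pmatrix}0&C^*\\C&D\end{pmatrix}
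\]
is the orthogonal sum of a form of signature $(\dim U,\dim U)$ and a form isometric to the restriction of $\langle D\,\cdot\,,\cdot\,\rangle$ to $\ker C^*$.
\end{lemma}

\begin{proof}
Since $C^*C$ is invertible, the form is nondegenerate on $U\oplus C(U)$, and $U$ is an isotropic subspace of half the dimension.
A vector $(u,z)$ is orthogonal to $U\oplus C(U)$ if and only if $C^*z=0$ and $C^*Cu=-C^*Dz$.
These vectors form a graph over $\ker C^*$, and on them the form takes the value $\langle Dz,z\rangle$.
\end{proof}

The next observation is \cite[Lemma~2.3]{Chen}, with holomorphic differentials allowed as well.

\begin{lemma}\label{lem:extend}
If $L_{\det M}^{p,q}$ is singular on $\C^n$, then $\widetilde M=M+V_{n+1}I$ on $\C^{n+1}$ has both $L_{\det\widetilde M}^{p+1,q}$ and $L_{\det\widetilde M}^{p,q+1}$ singular.
Each of the three positivity conditions passes from $M$ to $\widetilde M$.
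\end{lemma}

\begin{proof}
The difference $\det\widetilde M-\det M$ is divisible by $V_{n+1}$.
So a kernel vector $\alpha$ gives the kernel vectors $\alpha\wedge dz_{n+1}$ and $\alpha\wedge d\bar z_{n+1}$.
The coefficient matrix of $\widetilde M$ is the direct sum of that of $M$ and an identity matrix.
\end{proof}

\section{Polarized modules and an operator Hodge index theorem}\label{sec:modules}

\subsection{Adding a rank-one term to a polarization}

We use a Hermitian variant of the polarized Hodge--Lefschetz modules of \cite{Cattani}.
No real structure is required.

\begin{definition}
A \emph{module of dimension $m$} is a bigraded complex vector space $H=\bigoplus_{0\leqslant p,q\leqslant m}H^{p,q}$ with a nondegenerate Hermitian form $h$ for which $H^{p,q}$ is orthogonal to every summand other than $H^{m-q,m-p}$.
Adjoints with respect to $h$ are denoted by $\dagger$.
An operator $L=L^\dagger$ of bidegree $(1,1)$ \emph{polarizes} $H$ if the following hold whenever $j=m-p-q\geqslant0$:
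\begin{enumerate}
\item[(HL)] $L^j\colon H^{p,q}\to H^{m-q,m-p}$ is bijective;
\item[(HR)] $(-1)^qh(L^jx,x)>0$ for every nonzero $x\in H^{p,q}$ with $L^{j+1}x=0$.
\end{enumerate}
\end{definition}

The following lemma is an abstract form of the fact that $\omega+\ii\,\theta\wedge\bar\theta$ is K\"ahler for every holomorphic one-form $\theta$.
Multiplying a kernel vector by a one-form, as in the proof, is in the spirit of Timorin's restriction to hyperplanes \cite{Timorin}.

\begin{lemma}\label{lem:rankone}
Suppose that $L$ polarizes $H$, and let $\psi$ be an operator of bidegree $(1,0)$ with
\[
 \psi^2=0,\qquad\psi\psi^\dagger=-\psi^\dagger\psi,\qquad L\psi=\psi L.
\]
Then $L_t=L+t\psi^\dagger\psi$ polarizes $H$ for every $t\geqslant0$.
\end{lemma}

\begin{proof}
The adjoint $\psi^\dagger$ has bidegree $(0,1)$ and commutes with $L$.
So $T=\psi^\dagger\psi$ is self-adjoint of bidegree $(1,1)$ and commutes with $L$.
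Moreover $\psi T=0$ and $T^2=0$.

We first prove (HL).
The source and target have equal dimension, because $h$ is nondegenerate, and the case $j=0$ is trivial.
Let $j\geqslant1$, and suppose that $x\in H^{p,q}$ satisfies
\begin{equation}\label{eq:kernel}
 0=L_t^jx=L^jx+jt\,L^{j-1}Tx.
\end{equation}
Applying $\psi$ gives $L^j\psi x=0$.
Applying $L$ to \eqref{eq:kernel} then gives
\[
 L^{j+1}x=-jt\,\psi^\dagger L^j\psi x=0.
\]
Thus (HR) for $L$ applies both to $x\in H^{p,q}$ and to $\psi x\in H^{p+1,q}$, with the same sign $(-1)^q$.
Pairing \eqref{eq:kernel} with $x$, we obtain
\[
 (-1)^qh(L^jx,x)+jt\,(-1)^qh(L^{j-1}\psi x,\psi x)=0.
\]
Both terms are nonnegative, and the first is positive unless $x=0$.
This proves (HL) for all $t\geqslant0$.

By (HL) in bidegrees $(p,q)$ and $(p-1,q-1)$, the form $h(L_t^j\,\cdot\,,\cdot\,)$ is nondegenerate on $H^{p,q}$ and on its subspace $L_tH^{p-1,q-1}$, whose dimension does not depend on $t$.
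The orthogonal complement of this subspace is $H^{p,q}\cap\ker L_t^{j+1}$.
It therefore varies continuously with $t$, and the form is nondegenerate on it.
The signature there is constant, so (HR) passes from $t=0$ to all $t\geqslant0$.
\end{proof}

\subsection{The module of a PPT block matrix}

Let $A$ be a PPT block matrix of size $r$ over $U$.
Since $A\geqslant0$ and $A^\Gamma\geqslant0$, there are Hermitian spaces $K,K'$ and linear maps $P_a\colon U\to K$ and $R_a\colon U\to K'$ such that
\begin{equation}\label{eq:gram}
 A^{ab}=P_a^*P_b=R_b^*R_a\qquad(a,b\in[r]).
\end{equation}
For instance, take the block columns of $A^{1/2}$ and of $(A^\Gamma)^{1/2}$.
Define a module of dimension one by
\[
 H(A)=H^{0,0}\oplus H^{1,0}\oplus H^{0,1}\oplus H^{1,1}
 =U\oplus K\oplus K'\oplus U.
\]
For $x=(u,v,v',w)$, set
\begin{gather*}
 h(x,x)=2\operatorname{Re}\langle u,w\rangle+\|v\|^2-\|v'\|^2,\\
 Lx=(0,0,0,u),\qquad\psi_ax=(0,P_au,0,R_a^*v').
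\end{gather*}
The operator $\psi_a$ has bidegree $(1,0)$, and its adjoint is
\[
 \psi_a^\dagger x=(0,0,-R_au,P_a^*v).
\]
The two factorizations in \eqref{eq:gram} now give
\begin{equation}\label{eq:anticommute}
 \psi_a^\dagger\psi_bx=(0,0,0,A^{ab}u)=-\psi_b\psi_a^\dagger x.
\end{equation}
This anticommutation is the step that needs both positivity conditions.
For degree reasons $\psi_a\psi_b=\psi_a^\dagger\psi_b^\dagger=0$, and the product of $L$ with any of $L$, $\psi_a$, $\psi_a^\dagger$ vanishes in either order.

Next let $A_1,\ldots,A_m$ be PPT block matrices of size $r$ over $U_1,\ldots,U_m$.
Give
\[
 \cH=H(A_1)\otimes\cdots\otimes H(A_m)
\]
the total bigrading and the tensor product of the Hermitian forms, with no extra signs.
This is a module of dimension $m$, and $\cH^{0,0}=U_1\otimes\cdots\otimes U_m$.
Let $L_{(j)}$ be the operator $L$ acting on the $j$th factor, and put $\mathcal L=\sum_jL_{(j)}$.

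\begin{lemma}\label{lem:tensor}
The operator $\mathcal L$ polarizes $\cH$.
\end{lemma}

\begin{proof}
Choose orthonormal bases of the spaces $U_j$, $K_j$, $K'_j$.
They split each $H(A_j)$, with its operator $L$, into an orthogonal sum of three kinds of pieces: copies of $H^*(\mathbf P^1,\C)$, lines of bidegree $(1,0)$ on which $h>0$, and lines of bidegree $(0,1)$ on which $h<0$.
Hence $\cH$ is an orthogonal sum of copies of $H^*((\mathbf P^1)^l,\C)$, each shifted by a bidegree $(a,b)$ with $l+a+b=m$.
On such a copy $h(x,y)=(-1)^b\int x\wedge\bar y$, and $\mathcal L$ is multiplication by the sum of the hyperplane classes.
A class of type $(c,c)$ acquires the bidegree $(p,q)=(c+a,c+b)$, and $m-p-q=l-2c$.
So (HL) and (HR) are the classical theorems for $(\mathbf P^1)^l$.
\end{proof}

Let $\epsilon$ act on each summand $H^{p,q}$ of $H(A_j)$ by $(-1)^{p+q}$.
It is self-adjoint, commutes with $L$, and anticommutes with $\psi_a$ and $\psi_a^\dagger$.
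On $\cH$ define
\[
 \psi_{a,j}=\underbrace{\epsilon\otimes\cdots\otimes\epsilon}_{j-1}
 \otimes\,\psi_a\otimes I\otimes\cdots\otimes I,
 \qquad\Psi_a=\sum_{j=1}^m\psi_{a,j},
 \qquad T_a=\Psi_a^\dagger\Psi_a.
\]
Any two of the operators $\psi_{a,j}$, $\psi_{a,j}^\dagger$ anticommute, whether equal or not.
For different indices $j$ this is due to the factors $\epsilon$, and for equal indices it was checked above.
All of them commute with every $L_{(i)}$.
It follows that the $\Psi_a$ and $\Psi_a^\dagger$ anticommute with one another and commute with $\mathcal L$ and with every $T_b$.
In particular, the $T_a$ commute and $T_a^2=0$.
Starting from Lemma~\ref{lem:tensor} and applying Lemma~\ref{lem:rankone} to $\Psi_1,\ldots,\Psi_r$ in turn, we find that
\begin{equation}\label{eq:Lt}
 \mathcal L_t=\mathcal L+t(T_1+\cdots+T_r)\quad\text{polarizes $\cH$ for every $t\geqslant0$.}
\end{equation}

\subsection{The bound on the index}

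\begin{proposition}\label{prop:weak}
Let $A_1,\ldots,A_{r+2}$ be PPT block matrices of size $r$ over $U_1,\ldots,U_{r+2}$, and let $U=\bigotimes_jU_j$.
Then $\HH=\HH(A_1,\ldots,A_{r+2})$ has at most $\dim U$ positive eigenvalues.
\end{proposition}

\begin{proof}
Use the module $\cH$ with $m=r+2$.
By \eqref{eq:Lt}, the Hermitian form $h(\mathcal L_t^r\,\cdot\,,\cdot\,)$ on $\cH^{1,1}$ is negative definite on the kernel of $\mathcal L_t^{r+1}\colon\cH^{1,1}\to\cH^{m,m}$.
Since $\dim\cH^{m,m}=\dim U$, the form has at most $\dim U$ positive eigenvalues.
This property is preserved under limits, and
\[
 \lim_{t\to\infty}\frac{\mathcal L_t^r}{r!\,t^r}=\Theta,
 \qquad\text{where }\Theta=T_1\cdots T_r.
\]
Hence $h(\Theta\,\cdot\,,\cdot\,)$ has at most $\dim U$ positive eigenvalues on $\cH^{1,1}$.
It remains to show that $\HH$ is the pullback of this form under the map
\[
 U^m=(\cH^{0,0})^m\longrightarrow\cH^{1,1},\qquad
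 (x_j)\longmapsto\sum_jL_{(j)}x_j.
\]

For $u,u'\in U$ we have $h(\Theta L_{(j)}u,L_{(i)}u')=h(\Theta L_{(i)}L_{(j)}u,u')$.
This vanishes if $i=j$.
For $i\ne j$, write $J=[m]\setminus\{i,j\}=\{j_1,\ldots,j_r\}$ and expand
\[
 \Theta=\sum_{f,g\colon[r]\to[m]}\
 \prod_{a=1}^r\psi_{a,f(a)}^\dagger\,\psi_{a,g(a)}.
\]
A term annihilates $L_{(i)}L_{(j)}u$ unless $f$ and $g$ are both injective and avoid $i$ and $j$.
In that case there are unique $\sigma,\tau\in\Sym_r$ with $f(\sigma(l))=g(\tau(l))=j_l$ for all $l$.
Permute the daggered factors among themselves, and the other factors among themselves.
The term becomes
\[
 \sgn(\sigma\tau)\prod_{l=1}^r\psi_{\sigma(l),j_l}^\dagger\,\psi_{\tau(l),j_l}.
\]
The factors $\epsilon$ cancel in each pair, so \eqref{eq:anticommute} and \eqref{eq:d} give
\[
 \Theta L_{(i)}L_{(j)}u=L_{(1)}\cdots L_{(m)}\,d(A_{j_1},\ldots,A_{j_r})\,u.
\]
Finally, $h(L_{(1)}\cdots L_{(m)}u'',u')=\langle u'',u'\rangle$ for all $u''\in U$.
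Therefore
\[
 h(\Theta L_{(j)}u,L_{(i)}u')=\langle\HH_{ij}u,u'\rangle.\qedhere
\]
\end{proof}

\subsection{Nondegeneracy and proof of Theorem~\ref{thm:index}}

Passing to the limit has lost nondegeneracy.
We recover it from the linearity of $d$ in each argument.
Let $1\leqslant k\leqslant r$ and $m=k+2$, and let $B=(B_1,\ldots,B_{r-k})$ be admissible.
For block matrices $A_1,\ldots,A_m$ of size $r$ over $U_1,\ldots,U_m$, let $\HH_B(A_1,\ldots,A_m)$ be the self-adjoint operator on $U^m$, $U=\bigotimes_jU_j$, with entries
\[
 (\HH_B)_{ii}=0,\qquad(\HH_B)_{ij}=d_B(A_l:l\ne i,j)\quad(i\ne j).
\]
Theorem~\ref{thm:index} is the case $r=k$ of the following statement.

\begin{proposition}\label{prop:strict}
If $A_1,\ldots,A_m$ are strictly PPT, then $\HH_B(A_1,\ldots,A_m)$ is invertible and has exactly $\dim U$ positive eigenvalues.
\end{proposition}

\begin{proof}
The operator $\HH_B(A_1,\ldots,A_m)$ is a principal submatrix of
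\[
 \HH(A_1,\ldots,A_m,B_1,\ldots,B_{r-k}),
\]
and adjoining scalar matrices does not change $U$.
By Proposition~\ref{prop:weak}, $\HH_B$ has at most $\dim U$ positive eigenvalues whenever its arguments are PPT.

We argue by induction on the number of indices $j$ with $A_j\ne I$.
If there are none, all off-diagonal entries equal $\delta_BI$.
The eigenvalues are then $(m-1)\delta_B$, with multiplicity $\dim U$, and $-\delta_B$.

Otherwise we may assume that $A_1\ne I$.
With respect to $U^m=U\oplus U^{m-1}$, write
\begin{equation}\label{eq:bordered}
 \HH_B(A_1,\ldots,A_m)=\begin{pmatrix}0&C^*\\C&D(A_1)\end{pmatrix}.
\end{equation}
Here $D(A_1)$ is linear in $A_1$.
The column $C$ does not depend on $A_1$, and it is injective by Lemma~\ref{lem:positive}.
Choose $\varepsilon>0$ such that $A_1-\varepsilon I$ is PPT.
By Lemma~\ref{lem:border} and the first paragraph, the form of $D(A_1-\varepsilon I)$ is negative semidefinite on $\ker C^*$.
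By Lemma~\ref{lem:border} and the induction hypothesis, the form of $D(I)$ is negative definite there.
Hence so is the form of
\[
 D(A_1)=D(A_1-\varepsilon I)+\varepsilon D(I),
\]
and Lemma~\ref{lem:border} completes the induction.
\end{proof}

\section{The Lefschetz isomorphism in bidegree \texorpdfstring{$(1,n-k-1)$}{(1,n-k-1)}}\label{sec:lefschetz}

\subsection{The Lefschetz pairing as an antisymmetric part}

Let $M$ be a Hermitian $r\times r$ matrix of $(1,1)$-forms with coefficient matrix $A$.
Let $B=(B_1,\ldots,B_{r-k})$ be admissible, and put $\Omega=\Omega_B(M)$.
For $\mu\in[n]^k$ write $dz_\mu=dz_{\mu_1}\wedge\cdots\wedge dz_{\mu_k}$.
We use $\doteq$ for equality up to a nonzero factor depending only on $n$ and $k$, and we identify forms of top degree with numbers.
Then \eqref{eq:Omega} reads
\begin{equation}\label{eq:Omega2}
 \Omega\doteq\sum_{\mu,\nu\in[n]^k}\Delta_{\mu\nu}\,dz_\mu\wedge d\bar z_\nu.
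\end{equation}

The pure bidegrees are covered by known positivity results \cite{Finski}.
We include the short argument.

\begin{lemma}\label{lem:pure}
If $M$ is Nakano positive and $k\leqslant n$, then $\Omega$ is Lefschetz for $(0,n-k)$.
\end{lemma}

\begin{proof}
For $0\ne\phi\in V^{0,n-k}$ define $0\ne x\in(\C^n)^{\otimes k}$ by $d\bar z_\nu\wedge\phi=x_\nu\,d\bar z_1\wedge\cdots\wedge d\bar z_n$.
Then $\phi\wedge\bar\phi\wedge\Omega\doteq\langle\Delta x,x\rangle$, which is positive by Lemma~\ref{lem:positive}.
\end{proof}

Now let $m=k+2\leqslant n$ and $U=(\C^n)^{\otimes m}$.
A permutation $\pi\in\Sym_m$ acts on $U$ by moving the $j$th factor to position $\pi(j)$.
We let it act unitarily on $\mathbf x=(x_1,\ldots,x_m)\in U^m$ by
\begin{equation}\label{eq:action}
 (\pi\cdot\mathbf x)_{\pi(j)}=\sgn(\pi)\,\pi x_j.
\end{equation}
This action commutes with $\HH_B=\HH_B(A,\ldots,A)$, because $\pi(\HH_B)_{ij}\pi^{-1}=(\HH_B)_{\pi(i)\pi(j)}$.
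No positivity is assumed in the next statement.

\begin{proposition}\label{prop:identify}
The map $L_\Omega^{1,n-k-1}$ is singular if and only if the kernel of $\HH_B(A,\ldots,A)$ contains a nonzero $\Sym_m$-invariant vector.
\end{proposition}

\begin{proof}
Write $\alpha\in V^{1,n-k-1}$ as $\sum_\rho dz_\rho\wedge\phi_\rho$ with $\phi_\rho\in V^{0,n-k-1}$.
Define $x\in U$ by
\[
 d\bar z_\lambda\wedge d\bar z_\nu\wedge\phi_\rho
 =x_{\rho\lambda\nu}\,d\bar z_1\wedge\cdots\wedge d\bar z_n
 \qquad(\rho,\lambda\in[n],\ \nu\in[n]^k).
\]
The map $\alpha\mapsto x$ is an isomorphism onto the space of tensors that are alternating in their last $k+1$ indices.
These tensors are exactly the first components of the invariant vectors for \eqref{eq:action}.
The invariant vector with first component $x$ is
\[
 \mathbf x=\bigl(x,\,-(1\,2)x,\,\ldots,\,-(1\,m)x\bigr).
\]

Let $\alpha'$ be a second form, with associated $\phi'_\lambda$, $x'$ and $\mathbf x'$.
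Using \eqref{eq:Omega2} and collecting holomorphic and antiholomorphic factors, we get
\begin{align*}
 \alpha\wedge\overline{\alpha'}\wedge\Omega
 &\doteq\sum_{\rho,\lambda,\mu,\nu}\Delta_{\mu\nu}\,
 \bigl(dz_\rho\wedge dz_\mu\wedge\overline{\phi'_\lambda}\bigr)\wedge
 \bigl(d\bar z_\lambda\wedge d\bar z_\nu\wedge\phi_\rho\bigr)\\
 &\doteq\sum_{\rho,\lambda,\mu,\nu}
 \overline{x'_{\lambda\rho\mu}}\,\Delta_{\mu\nu}\,x_{\rho\lambda\nu}
 =\bigl\langle(\HH_B)_{21}x,(1\,2)x'\bigr\rangle.
\end{align*}
On the other hand, by invariance, all $m(m-1)$ off-diagonal terms of $\langle\HH_B\mathbf x,\mathbf x'\rangle$ are equal, so
\[
 \langle\HH_B\mathbf x,\mathbf x'\rangle
 =-m(m-1)\bigl\langle(\HH_B)_{21}x,(1\,2)x'\bigr\rangle.
\]
Up to a nonzero constant, the Lefschetz pairing is therefore the form of $\HH_B$ on the invariant vectors.
Since $\HH_B$ maps invariant vectors to invariant vectors, this form is degenerate exactly when $\HH_B$ annihilates a nonzero one.
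\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to prove the assertion on products.
Let $\mathcal F_k$ be the set of all forms $c_{k_1}(M_1)\wedge\cdots\wedge c_{k_s}(M_s)$ as in the theorem.
A block diagonal matrix with strictly PPT blocks is strictly PPT.
So by \eqref{eq:chern} every member of $\mathcal F_k$ is a positive multiple of some $\Omega_B(M)$, where $B$ is admissible and the coefficient matrix of $M$ is strictly PPT.
It is Lefschetz for $(0,n-k)$ by Lemma~\ref{lem:pure}.
If $n\geqslant k+2$, it is Lefschetz for $(1,n-k-1)$ by Propositions~\ref{prop:strict} and~\ref{prop:identify}.
By conjugation, it is Lefschetz for every $(p,q)$ with $p+q=n-k$ and $\min(p,q)\leqslant1$.

We finish with the deformation used in \cite{Chen0,Chen}.
For $0\leqslant t\leqslant1$ put
\begin{equation}\label{eq:path}
 \Omega_t=\bigwedge_{i=1}^sc_{k_i}\bigl((1-t)M_i+t\omega I\bigr).
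\end{equation}
By convexity $\Omega_t\in\mathcal F_k$, so $\Omega_t$ is Lefschetz for $(p,q)$.
If $\min(p,q)=1$, then $\Omega_t\wedge\omega^2$ belongs to $\mathcal F_{k+2}$ and is Lefschetz for $(p-1,q-1)$.
The endpoint $\Omega_1$ is a positive multiple of $\omega^k$, and rescaling joins it to $\omega^k$.
This is the path required by Definition~\ref{def:HR}.
\qed

\section{Counterexamples}\label{sec:counter}

\subsection{Necessity of both Nakano conditions}

We begin with a family of scalar matrices that detects $A+A^\Gamma$.
Let $b_1,\ldots,b_k$ be the standard basis of $\C^k$, let $b_0=-(b_1+\cdots+b_k)$, and put $G_j=b_jb_j^*$.

\begin{lemma}\label{lem:test}
Let $A$ be a block matrix of size $k$ over $U$.
If $A+A^\Gamma$ is not positive semidefinite, then $\HH(A,G_0,\ldots,G_k)$ has more than $\dim U$ positive eigenvalues.
\end{lemma}

\begin{proof}
Write the operator in the form \eqref{eq:bordered}, indexing the rows of $C$ and $D(A)$ by $0,\ldots,k$.
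Any $k$ of the vectors $b_j$ have determinant $\pm1$.
By \eqref{eq:rankone}, every entry of $C$ is $I$, so
\[
 \ker C^*=\{(x_0,\ldots,x_k)\in U^{k+1}:x_0+\cdots+x_k=0\}.
\]
For $v\in\C^k$, with the convention $v_0=0$, the same formula gives $D(vv^*)_{ij}=|v_i-v_j|^2$.
The matrices $vv^*$ span all $k\times k$ matrices over $\C$, so linearity yields
\[
 D(A)_{ij}=A^{ii}+A^{jj}-A^{ij}-A^{ji}\qquad(0\leqslant i,j\leqslant k),
\]
where entries of $A$ with an index $0$ are read as zero.
On $\ker C^*$ the first two terms contribute nothing, and
\[
 \sum_{i,j=0}^k\langle D(A)_{ij}x_j,x_i\rangle
 =-\sum_{i,j=1}^k\langle(A^{ij}+A^{ji})x_j,x_i\rangle.
\]
The components $x_1,\ldots,x_k$ are arbitrary, so this form takes a positive value.
Now apply Lemma~\ref{lem:border}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If (i) holds, then $M+S$ is both Nakano positive and dual Nakano positive, and Theorem~\ref{thm:main} gives (ii).

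Suppose that (i) fails.
Transposition preserves determinants and positive SD matrices, so we may assume that $M$ is not Nakano semipositive.
Put $q=n-k-1\geqslant n_0$, and let $A$ be the coefficient matrix of the original $r\times r$ matrix $M$, pulled back to $\C^q$.
Choose $v$ with $\langle Av,v\rangle<0$.

Since $k\geqslant2r$, there is $g\in\mathrm{GL}_k(\C)$ whose $a$th column is $b_a+\ii\,b_{r+a}$ for $a\leqslant r$.
The coefficient matrix $A'$ of the $k\times k$ matrix $gMg^*$ on $\C^q$ satisfies
\[
 A'=\begin{pmatrix}A&-\ii A&0\\ \ii A&A&0\\0&0&0\end{pmatrix},
 \qquad
 A'^{\,\Gamma}=\begin{pmatrix}A^\Gamma&\ii A^\Gamma&0\\-\ii A^\Gamma&A^\Gamma&0\\0&0&0\end{pmatrix}.
\]
For $x=(v,\ii v,0)$ we have $A'^{\,\Gamma}x=0$ and $\langle A'x,x\rangle=4\langle Av,v\rangle<0$.
By Lemma~\ref{lem:test}, the operator
\[
 \HH(t)=\HH(A'+tI,\,G_0+tI,\ldots,G_k+tI)
\]
has more than $q$ positive eigenvalues at $t=0$, and hence for small $t>0$.
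For large $t$ it has exactly $q$, by Theorem~\ref{thm:index}.
So for some $t>0$ there is a nonzero $\mathbf y\in\ker\HH(t)$.

For this $t$, consider the positive SD matrix
\[
 S'=\sum_{j=0}^kG_jV_{q+1+j}+t\omega_0I
\]
on $\C^n$, and let $\widetilde A$ be the coefficient matrix of $gMg^*+S'$.
Put $m=k+2$ and split $\C^n=U_1\oplus\cdots\oplus U_m$, where $U_1=\C^q$ and the other summands are the remaining coordinate lines.
The entries of $\widetilde A$ preserve each $U_j$, and the restrictions of $\widetilde A$ to the $U_j$ are the arguments of $\HH(t)$.
Hence $\mathbf y\in(U_1\otimes\cdots\otimes U_m)^m$ lies in the kernel of $\HH(\widetilde A,\ldots,\widetilde A)$.
So does the invariant vector $\sum_\pi\pi\cdot\mathbf y$.
It is nonzero, because different permutations move $U_1\otimes\cdots\otimes U_m$ to mutually orthogonal subspaces.

By Proposition~\ref{prop:identify}, the form $\det(gMg^*+S')$ is not Lefschetz for $(1,n-k-1)$.
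It equals $|\det g|^2\det(M+S)$, where $S=g^{-1}S'(g^*)^{-1}$ is again a positive SD matrix.
Thus (ii) fails.
\end{proof}

\subsection{The range of bidegrees}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(a) One direction is Theorem~\ref{thm:main}.
For the other, (C3) gives a singular map in bidegree $(2,2)$ on $\C^{k+4}$.
Lemma~\ref{lem:extend} carries it to every bidegree with $p,q\geqslant2$.

(b) By transposition it is enough to treat Nakano positive matrices.
If $\min(p,q)=0$, apply Lemma~\ref{lem:pure} along the path \eqref{eq:path}.
If $p,q\geqslant1$, apply Lemma~\ref{lem:extend} to the example in bidegree $(1,1)$ on $\C^{k+2}$ given by (C1).

(c) By (b), Lemma~\ref{lem:extend} and conjugation, only the bidegree $(0,2)$ on $\C^{k+2}$ remains.
We take the $2\times2$ matrix underlying (C1) and transpose one of its two summands; a similar sum of a matrix and a transpose occurs in \cite{Du}.
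Put
\[
 N=\begin{pmatrix}V_1+V_3&E_{12}+E_{43}\\E_{21}+E_{34}&V_2+V_4\end{pmatrix},
 \qquad M_t=\diag(N,V_5,\ldots,V_{k+2})+t\omega_0I.
\]
On a tensor $\theta\otimes\xi$, the Hermitian form of $N$ takes the value
\[
 |\theta_1\xi_1+\theta_2\xi_2|^2+|\bar\theta_1\xi_3+\bar\theta_2\xi_4|^2.
\]
So $M_t$ is Griffiths positive for $t>0$.
Omitting wedge signs, we have
\[
 \det N=2V_1V_2+2V_3V_4+V_1V_4+V_2V_3-E_{12}E_{34}-E_{21}E_{43}.
\]
For the Hermitian form $\phi\wedge\overline{\phi'}\wedge\det M_0/\omega_0^{k+2}$ on $V^{0,2}$, the vectors $d\bar z_1\wedge d\bar z_3$ and $d\bar z_2\wedge d\bar z_4$ are therefore isotropic and not orthogonal to each other.
The corresponding form for $M_t$ is thus indefinite for small $t>0$.
It is definite for large $t$, since $t^{-k}\det M_t\to\omega_0^k$.
Hence it is degenerate for some $t>0$.
\end{proof}

\subsection{Other Schur forms}

Theorem~\ref{thm:main} does not extend from products of Chern forms to arbitrary Schur forms, even under the SD condition.
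In rank two, the complete symmetric polynomial of degree three in the Chern roots is the Schur polynomial $c_1^3-2c_1c_2$.

\begin{proposition}\label{prop:segre}
There is a positive SD matrix $M$ of size $2$ on $\C^5$ such that $c_1(M)^3-2c_1(M)\wedge c_2(M)$ is not Lefschetz for $(1,1)$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive cube root of unity, let $\tau>0$, and put $u_j=(1,\sqrt\tau\,\zeta^j)^{\mathsf T}$.
Set $\beta=V_1+V_2+V_3$, $\gamma=V_4+V_5$ and
\[
 M_t=\sum_{j=1}^3u_ju_j^*V_j+\diag(0,1)\,\gamma+t\omega_0I.
\]
This is a positive SD matrix for $t>0$.
At $t=0$ we have $c_1=(1+\tau)\beta+\gamma$ and $c_2=\frac32\tau\beta^2+\beta\gamma$.
Since $\gamma^3=0$,
\[
 c_1^3-2c_1c_2=(1+\tau^3)\beta^3+(1+\tau+3\tau^2)\beta^2\gamma+(1+3\tau)\beta\gamma^2.
\]
Consider the Lefschetz pairing of this form on real $(1,1)$-forms, measured against the volume form $\beta^3\gamma^2$.
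Its Gram matrix on $\beta,\gamma$ is
\[
 \begin{pmatrix}1+3\tau&1+\tau+3\tau^2\\1+\tau+3\tau^2&1+\tau^3\end{pmatrix},
\]
with determinant $\tau+O(\tau^2)$.
Fix $\tau$ so small that this matrix is positive definite.
The pairing for $M_t$ then has at least two positive eigenvalues for small $t>0$.
For large $t$ it has exactly one, because $t^{-3}(c_1^3-2c_1c_2)\to4\omega_0^3$.
So it is degenerate for some $t>0$.
\end{proof}

\section{Open questions}\label{sec:open}

Corollary~\ref{cor:range} leaves out Griffiths positive matrices in the bidegrees with $p+q\leqslant1$.
We add nothing to that part of Problem~\ref{prob:DN}; the results of \cite{Griffiths,Wan,Du} decide it except in the ranks $4\leqslant k\leqslant8$.

The proof of Theorem~\ref{thm:converse} uses a bidegree $(1,q)$ with $q\geqslant n_0$.
We do not know whether bidegree $(1,1)$ alone detects both Nakano conditions.

\begin{question}
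Suppose that $M$ is not both Nakano semipositive and dual Nakano semipositive.
Is there, for some $k$, a positive SD matrix $S$ of size $k$ on $\C^{k+2}$ such that $L_{\det(M+S)}^{1,1}$ is singular?
\end{question}

Theorem~\ref{thm:main} and Proposition~\ref{prop:segre} also leave a classification problem.

\begin{question}
Which Schur forms are Hodge--Riemann in the bidegrees with $\min(p,q)\leqslant1$ for all matrices that are both Nakano positive and dual Nakano positive?
\end{question}

\end{document}
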